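\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Orthogonal polynomials and free Laplacians]{Convexity, orthogonal polynomials and free Laplacians: an elementary proof of compactness}
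\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diez (2026) proved that the free Laplacian $\Delta=\partial^*\bar\partial$ of a self-adjoint tuple satisfying $CD(c,\infty)$, $c>0$, has compact resolvent. We give an elementary and self-contained proof. We split the gradient according to the degree of its last tensor leg. Each piece is a bounded operator, and the $k$-th piece measures the distance to the polynomials of degree at most $k$. Summation gives $cD\leq\Delta\leq CD$, where $D$ multiplies the orthogonal polynomials of degree $k$ by $k$. Compactness and the spectral gap are then immediate, and a short further argument recovers Diez's recursion for the counting function. The same inequality proves the free version of E.~Milman's spectral comparison conjectured by Diez.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The compactness problem, classical and free}

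If $\nabla^2V\geq cI_n$ on $\mathbb R^n$ with $c>0$, the Langevin generator of the measure $e^{-V}dx$ has discrete spectrum. By a theorem of E.~Milman~\cite{Milman}, its eigenvalues even dominate, one by one, those of the Gaussian measure with covariance $c^{-1}I_n$. In the Gaussian case discreteness has a visible reason: the generator acts on a Hermite polynomial as $c$ times its degree.

\par\vspace{0.5em}
In free probability the gradient is replaced by Voiculescu's difference quotient $\partial$ of a self-adjoint tuple $X=(X_1,\ldots,X_n)$, the generator by $\Delta=\partial^*\bar\partial$, and $\nabla^2V$ by the Jacobian $\mathscr J\xi$ of the conjugate variables~\cite{Voic,Dab14}. For a standard semicircular family, $\Delta$ is again the degree operator of the orthogonal polynomials~\cite{BS}. For other tuples, the question of discreteness was raised in~\cite{Aim,DiezObata,JekelLandry}. Diez answered it under the curvature condition $\mathscr J\xi\geq c>0$. His main theorem~\cite[Theorem~3.1]{Diez} states that $\Delta$ has compact resolvent and that its counting function satisfies
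\begin{equation}\label{diez}
N_\Delta(t)=1\quad(0\leq t<c),
\qquad
N_\Delta(t)-1\leq nN_\Delta(t-c)^2\quad(t\geq c).
\end{equation}
His proof, the only one we know of, is an induction on the energy. It combines the free Poincar\'e inequality and the spectral calculus of $\Delta\otimes\id+\id\otimes\Delta$ with Dabrowski's almost-commutation theorem~\cite[Lemma~19]{Dab14}. The analytic difficulty lies in this last result, which asserts in particular that $\bar\partial$ maps $\Dom(\Delta^{3/2})$ into the domain of the tensor Laplacian.

\subsection{Positive free curvature, one degree at a time}

We show that the reason for discreteness in the semicircular case is also the reason in general. On polynomial tensors, integration by parts gives
\[
\norm{\partial^*\eta}^2=\ip{\cR\eta}{\eta}+2\re\ip{(\partial\otimes\id)\eta}{(\id\otimes\partial)\eta},
\]
where $\cR\geq c$ is multiplication by $\mathscr J\xi$. Suppose that the last leg of $\eta$ is an orthogonal polynomial of degree $k$. Then $\partial\otimes\id$ leaves this leg alone, while $\id\otimes\partial$ lowers its degree. \emph{The last term therefore vanishes.} Consequently the corresponding component $T_k$ of the gradient is a bounded operator with $T_kT_k^*\geq c$. Two more uses of the same identity show that $\Ker T_k$ is the space $\cP_k$ of polynomials of degree at most $k$. Hence
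\[
\norm{\bar\partial f}^2=\sum_{k\geq0}\norm{T_kf}^2\geq c\sum_{k\geq0}\operatorname{dist}(f,\cP_k)^2,
\]
which gives compactness and the gap. The argument consists of polynomial identities and estimates for bounded operators. It needs no almost-commutation theorem, tensor Laplacian or Poincar\'e inequality.

\par\vspace{0.5em}
The recursion in~\eqref{diez} is thus no longer needed for compactness. We prove it afterwards, so as to obtain the whole of Diez's theorem. For this part we follow his spectral descent, with the refinement he credits to Jekel. It requires Dabrowski's commutation formula on eigenvectors, which we derive from our estimate.

\subsection{Consequences and related work}

The comparison gives $N_\Delta(t)\leq\sum_{k\leq t/c}n^k$, which is sharp. This removes the Catalan factors from~\cite[Corollary~3.3]{Diez} and proves~\cite[Conjecture~3]{Diez}.

Several ingredients are not new. The identity displayed above is an isometry formula of Skorokhod type; see~\cite{BS,DS} for semicircular processes. The computation behind it is of the same kind as the polynomial case of~\cite[Lemma~19]{Dab14}. The boundedness of $T_0=(\id\otimes\tau)\partial$ is due to Dabrowski~\cite{Dab10}. Degree operators of filtrations appear in~\cite{OR,JekelLandry} in connection with quantum metric spaces. The cancellation in each degree, the computation of $\Ker T_k$ and the resulting comparison seem to be new. Apart from standard functional analysis, everything we use is proved below.

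\section{Preliminaries}

\subsection{Free difference quotients and the curvature criterion}

Let $(M,\tau)$ be a tracial von Neumann algebra generated by self-adjoint elements $X_1,\ldots,X_n$, which are assumed algebraically free as in~\cite{Diez}. Put $M_0=\C\langle X_1,\ldots,X_n\rangle$ and $\cH=L^2(M,\tau)$, with $\ip xy=\tau(y^*x)$. All norms of vectors are Hilbert norms. Let $E=\C^n$, with standard basis $(e_i)$. We write the space of gradients with its index in the middle:
\[
\Omega:=\cH\otimes E\otimes\cH\cong L^2(M\bar\otimes M^{op})^{\oplus n},
\qquad
x(a\otimes e_i\otimes b)y:=xa\otimes e_i\otimes by.
\]
A tensor in $\Omega$ is \emph{polynomial} if it lies in the algebraic tensor product $M_0\otimes E\otimes M_0$.

\begin{definition}[Free difference quotient, Voiculescu~\cite{Voic}]
The derivation $\partial:M_0\to\Omega$ and its partial traces $L_i,R_i:M_0\to M_0$ are given on a monomial $p$ by
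\[
\partial p=\sum_{i}\sum_{p=aX_ib}a\otimes e_i\otimes b,
\qquad
L_ip=\sum_{p=aX_ib}\tau(b)\,a,
\qquad
R_ip=\sum_{p=aX_ib}\tau(a)\,b.
\]
\end{definition}

We have $\partial(p^*)=(\partial p)^\dagger$, where $(a\otimes e_i\otimes b)^\dagger=b^*\otimes e_i\otimes a^*$, and so $R_i(p^*)=(L_ip)^*$. On polynomial tensors, let $\partial_\ell=\partial\otimes\id\otimes\id$ and $\partial_r=\id\otimes\id\otimes\partial$. Both take values in $\cH\otimes E\otimes\cH\otimes E\otimes\cH$. The following identities are read off from monomials:
\begin{gather}
\partial_\ell\partial=\partial_r\partial,
\qquad L_iR_j=R_jL_i,
\qquad L_i(X_jp)=X_jL_ip+\delta_{ij}\tau(p)1,\label{alg}\\
\sum_j\ip{L_jp}{X_j}=\sum_j\ip{R_jp}{X_j}.\label{sym}
\end{gather}
For a non-constant monomial $p$, both sides of~\eqref{sym} equal $\tau(p)+\sum\tau(a)\tau(b)$, the sum being over the factorizations $p=ab$ into non-empty words. (This is a form of Voiculescu's relation $\sum_j[\xi_j,X_j]=0$ from~\cite{Voic6}.)

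\begin{definition}[Dabrowski~\cite{Dab14}, Diez~\cite{DiezObata}]
The tuple $X$ has \emph{Lipschitz conjugate variables} if $\partial$ is closable, with closure $\bar\partial$, if the vectors $\xi_i:=\partial^*(1\otimes e_i\otimes1)$ exist and lie in $\Dom(\bar\partial)$, and if the matrix of components $\mathscr J\xi=(\bar\partial_j\xi_i)_{i,j}$ lies in $M_n(M\bar\otimes M^{op})$. It satisfies $CD(c,\infty)$ if moreover $\mathscr J\xi\geq c$ in this algebra.
\end{definition}

From now on $X$ satisfies $CD(c,\infty)$ with $c>0$. We set $\Delta:=\partial^*\bar\partial$ and let $C$ be the operator norm of $\mathscr J\xi$. The map
\[
\cR(a\otimes e_i\otimes b):=a(\bar\partial\xi_i)b
\]
is right multiplication by $\mathscr J\xi$ on row vectors over $L^2(M\bar\otimes M^{op})$. Hence $c\leq\cR\leq C$ on $\Omega$.

\subsection{The divergence of a polynomial tensor}

\begin{lemma}\label{iso}
Let $\eta,\theta$ be polynomial tensors. Then $\eta\in\Dom(\partial^*)$, $\partial^*\eta\in\Dom(\bar\partial)$, and
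\begin{equation}\label{key}
\ip{\partial^*\eta}{\partial^*\theta}
=\ip{\cR\eta}{\theta}+\ip{\partial_\ell\eta}{\partial_r\theta}+\ip{\partial_r\eta}{\partial_\ell\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=a\otimes e_i\otimes b$. For $p\in M_0$, the Leibniz rule gives
\[
\ip{p}{a\xi_ib}=\ip{\partial(a^*pb^*)}{1\otimes e_i\otimes1}
=\ip{p}{(L_ia)b}+\ip{\partial p}{\eta}+\ip{p}{a(R_ib)}.
\]
This is Voiculescu's formula~\cite{Voic}:
\[
\partial^*\eta=a\xi_ib-(L_ia)b-a(R_ib).
\]
Approximating $\xi_i$ by polynomials in graph norm shows that $a\xi_ib\in\Dom(\bar\partial)$ and that the Leibniz rule applies to it. Write $\partial a=\sum a'\otimes e_j\otimes a''$, and likewise for $b$. By co-associativity, $\partial L_ia=\sum a'\otimes e_j\otimes L_ia''$ and $\partial R_ib=\sum R_ib'\otimes e_j\otimes b''$. Differentiate Voiculescu's formula, and collect the three terms in which $a$ is split and the three in which $b$ is split:
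\[
\bar\partial\partial^*\eta=a(\bar\partial\xi_i)b
+\sum a'\otimes e_j\otimes\partial^*(a''\otimes e_i\otimes b)
+\sum\partial^*(a\otimes e_i\otimes b')\otimes e_j\otimes b''.
\]
The scalar product with $\theta$ is~\eqref{key}.
\end{proof}

\section{Positive free curvature and compact resolvent}

\subsection{Comparison with the degree operator}

Let $\cP_k$ be the space of polynomials of degree at most $k$, with $\cP_{-1}=0$. The space $\cW_k:=\cP_k\ominus\cP_{k-1}$ has dimension $n^k$, and $\cH=\bigoplus_k\cW_k$. Denote by $\Pi_k$ and $Q_k$ the orthogonal projections onto $\cW_k$ and $\cP_k^\perp$. The \emph{degree operator} is $D:=\sum_kk\Pi_k$, so that
\begin{equation}\label{degree}
\norm{D^{1/2}f}^2=\sum_{k\geq0}k\norm{\Pi_kf}^2=\sum_{k\geq0}\norm{Q_kf}^2.
\end{equation}
Finally, let $N_\Delta(t)$ be the rank of $\mathds1_{[0,t]}(\Delta)$. Parts (ii) and (iii) of the next statement contain~\cite[Theorem~3.1]{Diez}.

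\begin{theorem}\label{main}
Let $X=(X_1,\ldots,X_n)$, $1\leq n<\infty$, satisfy $CD(c,\infty)$ with $c>0$.
\begin{enumerate}[\upshape(i)]
\item We have $\Dom(\bar\partial)=\Dom(D^{1/2})$, and on this space
\[
c\norm{D^{1/2}f}^2\leq\norm{\bar\partial f}^2\leq C\norm{D^{1/2}f}^2.
\]
\item For $t\geq0$, $N_\Delta(t)\leq1+n+\cdots+n^{\lfloor t/c\rfloor}$. In particular, $\Delta$ has compact resolvent, and $N_\Delta(t)=1$ for $0\leq t<c$.
\item For $t\geq c$, $N_\Delta(t)-1\leq nN_\Delta(t-c)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
Decompose $\Omega$ as the orthogonal sum of the spaces $\Omega_k:=\cH\otimes E\otimes\cW_k$.

\medskip
\noindent\emph{Step 1: One degree.}
Let $\eta\in\Omega_k$ be polynomial. The last leg of $\partial_\ell\eta$ lies in $\cW_k$ and that of $\partial_r\eta$ lies in $\cP_{k-1}$. These two tensors are therefore orthogonal, and~\eqref{key} reduces to
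\[
\norm{\partial^*\eta}^2=\ip{\cR\eta}{\eta}.
\]
Since $\partial^*$ is closed, it is defined and bounded on all of $\Omega_k$. Let $T_k:\cH\to\Omega_k$ be the adjoint of this restriction. Then
\begin{equation}\label{TT}
c\leq T_kT_k^*\leq C.
\end{equation}
In particular $T_k^*$ has closed range. For $f\in\Dom(\bar\partial)$, the vector $T_kf$ is the component of $\bar\partial f$ in $\Omega_k$. Hence $\cP_k\subset\Ker T_k$. The next two steps prove equality.

\medskip
\noindent\emph{Step 2: $\Ker T_0=\C1$.}
As $T_0p=\sum_iL_ip\otimes e_i\otimes1$, the maps $L_i$, and hence the $R_i$, extend to bounded operators on $\cH$. For $a_i,v_i\in\cH$ and $\eta=\sum_i(a_i\otimes e_i\otimes1-1\otimes e_i\otimes v_i)$, we have
\begin{equation}\label{two}
\Big\lVert\sum_i(L_i^*a_i-R_i^*v_i)\Big\rVert^2=\ip{\cR\eta}{\eta}-2\re\sum_{i,j}\ip{R_ja_i}{L_iv_j}.
\end{equation}
Indeed, for polynomials this is~\eqref{key} with $\theta=\eta$, and both sides are continuous.

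Let $v_j$ be the orthogonal projection of $X_j$ onto $\Ker T_0$. The space
\[
(\Ker T_0)^\perp=\Ran T_0^*=\sum_i\Ran L_i^*
\]
contains $X_j-v_j$, and by~\eqref{alg} it is invariant under each $R_j^*$. By~\eqref{sym},
\[
\sum_jR_j^*v_j=\sum_jL_j^*X_j-\sum_jR_j^*(X_j-v_j).
\]
So $\sum_jR_j^*v_j=\sum_iL_i^*a_i$ for some $a_i\in\cH$. Since $L_iv_j=0$, identity~\eqref{two} gives $\ip{\cR\eta}{\eta}=0$. Thus $\eta=0$, and each $v_j$ is a scalar.

It follows that $\mathcal K:=\Ker T_0\ominus\C1$ is orthogonal to every $X_j$. For $f\in\mathcal K$ we then have $\tau(X_jf)=0$, and $L_i(X_jf)=0$ by~\eqref{alg}. This says that $X_j\mathcal K\subset\mathcal K$. Hence $\tau(pf)=0$ for all $p\in M_0$ and $f\in\mathcal K$, and so $\mathcal K=0$.

\medskip
\noindent\emph{Step 3: $\Ker T_k=\cP_k$.}
Let $k\geq1$ and assume that $\Ker T_{k-1}=\cP_{k-1}$. For $b\in\cW_k$, the two legs of $\partial b$ have total degree at most $k-1$, so
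\[
T_{k-1}b=1\otimes\kappa b
\]
for a linear map $\kappa:\cW_k\to E\otimes\cW_{k-1}$. It is injective by our assumption, hence bijective by dimension. By~\eqref{TT} and Step~2, the formula
\[
V(a\otimes e_i\otimes b):=L_i^*a\otimes\kappa b
\]
therefore defines a bounded invertible map from $\Omega_k$ onto
\[
(\cH\ominus\C1)\otimes E\otimes\cW_{k-1}=\Omega_{k-1}\ominus T_{k-1}\cW_k.
\]
The operator $T_{k-1}^*V$ is bounded below. A vector $f$ is orthogonal to its range exactly when $T_{k-1}f\in T_{k-1}\cW_k$, that is, when $f\in\cP_k$. Thus $T_{k-1}^*V$ maps $\Omega_k$ onto $\cP_k^\perp$. We now deform it into $T_k^*$.

Let $\eta=\zeta+\zeta'$, with $\zeta\in\Omega_k$ and $\zeta'\in\Omega_{k-1}$ polynomial. Comparing last legs as in Step~1, the only term that survives in $\ip{\partial_\ell\eta}{\partial_r\eta}$ is $\ip{\partial_\ell\zeta'}{\partial_r\zeta}$. For $\zeta=a\otimes e_i\otimes b$, it equals $\ip{\partial_\ell\zeta'}{a\otimes e_i\otimes1\otimes\kappa b}=\ip{\zeta'}{V\zeta}$. So~\eqref{key} gives
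\[
\norm{T_k^*\zeta+T_{k-1}^*\zeta'}^2=\ip{\cR\eta}{\eta}+2\re\ip{\zeta'}{V\zeta},
\]
and by continuity this holds for all $\zeta\in\Omega_k$ and $\zeta'\in\Omega_{k-1}$. Apply it to the orthogonal pair $s\zeta$, $(1-s)V\zeta$, where $0\leq s\leq1$. The last term is then non-negative, and so the operators
\[
A_s:=sT_k^*+(1-s)T_{k-1}^*V:\Omega_k\longrightarrow\cP_k^\perp
\]
satisfy
\[
\norm{A_s\zeta}^2\geq c\big(s^2\norm\zeta^2+(1-s)^2\norm{V\zeta}^2\big)\geq\varepsilon^2\norm\zeta^2
\]
with $\varepsilon>0$ independent of $s$. We conclude by the method of continuity: if $A_s$ is invertible and $\norm{A_{s'}-A_s}<\varepsilon$, then $A_{s'}$ is invertible by a Neumann series. Since $A_0$ is invertible, so is $A_1=T_k^*$. Hence $\Ker T_k=\cP_k$.

\medskip
\noindent\emph{Step 4: Summation.}
By polar decomposition, the restriction of $T_k^*T_k$ to $(\Ker T_k)^\perp=\cP_k^\perp$ is unitarily equivalent to $T_kT_k^*$. So~\eqref{TT} becomes
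\begin{equation}\label{slice}
c\norm{Q_kf}^2\leq\norm{T_kf}^2\leq C\norm{Q_kf}^2,
\qquad f\in\cH,\quad k\geq0.
\end{equation}
Summing over $k$ and using~\eqref{degree} gives the inequalities in (i) on $M_0$. As $M_0$ is a core for both $\bar\partial$ and $D^{1/2}$, (i) follows.

Let $m=\lfloor t/c\rfloor$. If $f\in\Ran\mathds1_{[0,t]}(\Delta)$ is orthogonal to $\cP_m$, then
\[
c(m+1)\norm f^2\leq\norm{\bar\partial f}^2\leq t\norm f^2,
\]
so $f=0$. Thus $N_\Delta(t)\leq\dim\cP_m$. Finiteness of $N_\Delta(t)$ for all $t$ is compactness of the resolvent, and $N_\Delta(t)\geq1$ because $\Delta1=0$. This proves (ii).
\end{proof}

\subsection{The counting recursion}

For (iii) we must replace polynomial test functions by eigenvectors. The next lemma, a consequence of~\eqref{slice}, allows this. Note that $M_0\subset\Dom(\Delta)$ by Lemma~\ref{iso}.

\begin{lemma}\label{weak}
Let $f,b\in\Dom(\bar\partial)$ and $1\leq i\leq n$. Define $w\in\cH$ by one of the two formulas
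\[
\ip wa=\ip{\bar\partial f}{a\otimes e_i\otimes b}
\quad\text{or}\quad
\ip wa=\ip{\bar\partial f}{b\otimes e_i\otimes a},
\qquad a\in\cH.
\]
If $g\in\cH$ and $\ip w{\Delta p}=\ip gp$ for all $p\in M_0$, then the same holds for all $p\in\Dom(\Delta)$.
\end{lemma}

\begin{proof}
We first show that $\liminf_dd\norm{Q_dw}^2=0$. The involution preserves $\cP_d$ and exchanges the two formulas, so consider the first. By (i), the numbers $r_k:=\norm{Q_kf}^2$ are summable and $B:=\sum_k(k+1)\norm{\Pi_kb}^2$ is finite. For a unit vector $a\perp\cP_d$, the polynomial $f-Q_df$ does not contribute to $\ip wa$. So~\eqref{slice} gives
\[
|\ip wa|\leq\sum_k\norm{T_kQ_df}\,\norm{\Pi_kb}\leq\sum_k\big(Cr_{\max(k,d)}\big)^{1/2}\norm{\Pi_kb}.
\]
By Cauchy--Schwarz, for $d\geq1$,
\[
d\norm{Q_dw}^2\leq CBd\sum_k\frac{r_{\max(k,d)}}{k+1}\leq CB\Big(d(1+\log d)\,r_d+\sum_{k\geq d}r_k\Big).
\]
The right-hand side has lower limit zero, since $\sum r_d$ converges and $\sum1/(d(1+\log d))$ diverges.

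Now let $\Delta_d:=\sum_{k<d}T_k^*T_k$. We have $0\leq\Delta_d\leq Cd$, and $\Delta_d=\Delta$ on $\cP_d$. With $p=w-Q_dw\in\cP_d$,
\[
\ip{\Delta_dw}w\leq2\re\ip w{\Delta_dp}+\ip{\Delta_d(w-p)}{w-p}\leq2\norm g\norm w+Cd\norm{Q_dw}^2.
\]
Hence $\sum_k\norm{T_kw}^2<\infty$, and $w\in\Dom(\bar\partial)$ by~\eqref{slice} and (i). The hypothesis now reads $\ip{\bar\partial w}{\bar\partial p}=\ip gp$. In this form it extends to all $p\in\Dom(\bar\partial)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
By (ii), $\cH$ has an orthonormal basis $(\phi_k)$ with $\Delta\phi_k=\lambda_k\phi_k$. Let $f$ belong to the span of the $\phi_k$ with $\lambda_k\leq t$, and set $F:=\bar\partial f$ and $G:=\bar\partial\Delta f-\cR F$.

For $a,b,p\in M_0$ and $\theta=a\otimes e_i\otimes b$, apply~\eqref{key} with $\eta=\partial p$. Since $\partial_\ell\partial p=\partial_r\partial p$, we get
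\[
\ip{\partial p}{\bar\partial\partial^*\theta}=\ip{\cR\partial p}\theta+\ip{\partial p}{\Delta a\otimes e_i\otimes b+a\otimes e_i\otimes\Delta b}.
\]
Let $p\to f$ in the graph norm of $\bar\partial$. The left-hand side tends to $\ip{\Delta f}{\partial^*\theta}=\ip{\bar\partial\Delta f}\theta$, and so
\[
\ip F{\Delta a\otimes e_i\otimes b}+\ip F{a\otimes e_i\otimes\Delta b}=\ip G{a\otimes e_i\otimes b}.
\]
For fixed $b\in M_0$, the second and third terms are $L^2$-continuous in $a$. Lemma~\ref{weak} therefore extends the identity to $a\in\Dom(\Delta)$. For such a fixed $a$, it extends in the same way to $b\in\Dom(\Delta)$.

Take $a=\phi_k$ and $b=\phi_l$, and put $F_{kil}:=\ip F{\phi_k\otimes e_i\otimes\phi_l}$. Parseval's identity gives
\[
\sum_{k,i,l}(\lambda_k+\lambda_l)|F_{kil}|^2=\ip GF=\norm{\Delta f}^2-\ip{\cR F}F\leq(t-c)\sum_{k,i,l}|F_{kil}|^2,
\]
where we used $\norm{\Delta f}^2\leq t\ip{\Delta f}f=t\norm F^2$. If $F_{kil}=0$ whenever $\lambda_k+\lambda_l\leq t-c$, this forces $F=0$, and then $f$ is a scalar by (i). Counting these linear conditions on $f$, we obtain
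\[
N_\Delta(t)-1\leq n\,\#\{(k,l):\lambda_k+\lambda_l\leq t-c\}\leq nN_\Delta(t-c)^2.\qedhere
\]
\end{proof}

\section{Some spectral consequences}

Let $\mathcal L_n$ be the number operator on the full Fock space over $\C^n$. Then $c\mathcal L_n$ is the free Laplacian of a semicircular family with covariance $c^{-1}I_n$. Eigenvalues are listed in non-decreasing order, with multiplicity. The first inequality below is~\cite[Conjecture~3]{Diez}. It was obtained in~\cite[Section~5.4]{Diez} for $n=1$, under additional smoothness, from a free Caffarelli contraction theorem.

\begin{corollary}[Free version of E.~Milman's comparison]
Under the assumptions of Theorem~\ref{main},
\[
\lambda_k(c\mathcal L_n)\leq\lambda_k(\Delta)\leq\lambda_k(C\mathcal L_n),\qquad k\geq0.
\]
Consequently, $\operatorname{Tr}(e^{-t\Delta})\leq(1-ne^{-ct})^{-1}$ for $t>(\log n)/c$. All these inequalities are equalities for the semicircular family with covariance $c^{-1}I_n$.
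\end{corollary}

\begin{proof}
Both $D$ and $\mathcal L_n$ have the eigenvalues $m=0,1,2,\ldots$ with multiplicities $n^m$. Apply the min--max principle to Theorem~\ref{main}(i), and sum the series $\sum_mn^me^{-cmt}$. In the semicircular case $C=c$.
\end{proof}

\begin{remark}
The case $k=0$ of~\eqref{slice} reads
\[
c\norm{f-\tau(f)1}^2\leq\sum_{i=1}^n\norm{L_if}^2,\qquad f\in L^2(M).
\]
Thus the free Poincar\'e inequality with constant $1/c$ of~\cite[Theorem~2.20]{DiezObata} remains true when the gradient is replaced by its partial trace.
\end{remark}

\end{document}
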